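# Sharp particle approximation of the BGK equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buttà, Hauray and Pulvirenti derived the BGK equation from a system of $N$ thermalizing particles whose interaction range $\varepsilon$ vanishes like a small negative power of $\log N$. We show that, as $\varepsilon\to0$, the limit holds if and only if $N\varepsilon^d\to\infty$. For smooth data the error in weighted total variation is of order $(N\varepsilon^d)^{-1}+\varepsilon^2$. Both terms are sharp, and the resulting rate $N^{-2/(d+2)}$ is optimal among all interaction kernels. We also derive the BGK equation with its original collision frequency $\lambda=\rho$, as long as it has a regular solution, when $N\varepsilon^d\gg\log^2N$.

## 1. The model and previous results

Let $d\ge1$, let $\mathbb T^d$ be the unit torus, and put $\langle v\rangle^2=1+|v|^2$ and $\psi(v)=(1,v,|v|^2)$. Moments against $\psi$ lie in the convex cone
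$$\mathcal C=\{V=(\rho,m,e):\rho>0,\ |m|^2\le\rho e\}\cup\{0\}.$$
For $V\ne0$ put $u=m/\rho$ and $T=(e/\rho-|u|^2)/d$. The interior $\mathcal C^\circ$ is $\{\rho>0,\ T>0\}$. Let $M_V=M_{u,T}$ be the Gaussian law with mean $u$ and covariance $T\,\mathrm{Id}$, which is a Dirac mass if $T=0$. Set $\mathcal M[V]=\rho M_V$ and $\mathcal M[0]=0$. For a field $V(x)$, the symbol $\mathcal M[V]$ denotes the measure $dx\,\mathcal M[V(x)](dv)$.

A *kernel* is any even Borel probability density $\varphi:\mathbb T^d\to[0,\infty)$. Define
$$\Pi f(x)=\int\psi(v)f(x,v)\,dv,\qquad \Pi_\varphi\nu(x)=\int\varphi(x-y)\psi(v)\,\nu(dy\,dv).$$
The BGK equation and its regularization are
$$\partial_tf+v\cdot\nabla_xf=\mathcal M[\Pi f]-f,\qquad \partial_tg+v\cdot\nabla_xg=\mathcal M[\Pi_\varphi g]-g,$$
both started from a probability density $f_0$.

The particle system of [BHP] consists of $z_i=(x_i,v_i)$, $1\le i\le N$, initially independent with law $f_0$. Let
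$$\mu_t=\frac1N\sum_i\delta_{z_i(t)},\qquad U^N_t=\Pi_\varphi\mu_t,$$
and let $\rho^N_t$ be the first component of $U^N_t$. The particles move freely and each jumps at rate one. At a jump, particle $i$ moves to $y\sim\varphi(\cdot-x_i)$ and draws its velocity from $M_{U^N_{t-}(y)}$. This is well defined because $\rho^N_{t-}(y)\ge\varphi(y-x_i)/N>0$ almost surely. We write $f^N_j(t)$ for the law of $(z_1,\dots,z_j)(t)$.

**Previous results.** For smooth, strictly positive kernels, Buttà, Hauray and Pulvirenti [BHP] proved
$$\mathcal W_2(f_j^N,g^{\otimes j})^2\le\frac jN\,C\Gamma_\varphi e^{C\Gamma_\varphi},\qquad \Gamma_\varphi=(1+(\min\varphi)^{-8})(1+\|\varphi\|_\infty^8)(1+\|\nabla\varphi\|_\infty^2).\tag{1}$$
Buttà and Pulvirenti [BP] treated smooth compactly supported kernels, with a bound of the form $CjN^{-1/4}\exp(C\varepsilon^{-a})$. Both papers reach the BGK equation only for $\varepsilon$ at least of order $(\log N)^{-c}$, with a logarithmic rate in $\mathcal W_2$. To our knowledge these are the best known results. A spatially homogeneous model is treated in [MW], and [BPS] gives a formal derivation with collision frequency $\rho$. Section 5 of [BHP] leaves open both the scaling $\varepsilon=N^{-1/d}$ and the collision frequency $\lambda=\rho$.

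## 2. Results

We write $\|\nu\|$ for the total variation norm and $\|\nu\|_{(k)}=\int\langle v\rangle^kd|\nu|$. We use the following hypotheses.

* **(H)** $a(v)\le f_0(x,v)\le A\langle v\rangle^{-q}$, where $q>d+4$, $a\ge0$ and $\int a>0$.
* **(H$_k$)**, for $k=1,2$: (H) holds, $f_0(\cdot,v)\in W^{k,\infty}$, and $|\nabla_x^if_0|\le b(v)$ for $1\le i\le k$, where $\int\langle v\rangle^2b<\infty$.

Hypothesis (H) is weaker than the Gaussian bound assumed in [BHP, BP]. The additional assumption they use to reach the BGK equation implies (H$_1$).

Fix $t_*>0$. All times lie in $[0,t_*]$. Constants $c,C>0$ depend on $d$, $t_*$ and $f_0$, but **never on $N$, $j$ or $\varphi$**. Define
$$\vartheta=\int\varphi\,\min\Big(1,\frac\varphi N\Big)dx,\qquad\sigma^2=\int|x|^2\varphi\,dx.$$
By Jensen's inequality,
$$\frac1{N+1}\le\int\frac{\varphi^2}{N+\varphi}\le\vartheta\le\frac{\|\varphi\|_{L^2}^2}N .$$

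**Theorem 1.** Assume (H). For every kernel and all $1\le j\le N$,
$$\|f_1^N(t)-g(t)\|_{(2)}\le C\vartheta,\qquad\|f_j^N(t)-g(t)^{\otimes j}\|\le Cj^2\vartheta.\tag{2}$$
Under (H$_1$) we also have
$$\mathcal W_2(f_j^N(t),g(t)^{\otimes j})^2\le Cj\vartheta.\tag{3}$$
Under (H) alone, (3) holds with an extra factor $\exp(C\|\nabla\varphi\|_{L^1}^2)$, and this implies (1).

**Theorem 2.** Assume (H), and let $\omega=\int\varphi(h)\|f_0(\cdot-h,\cdot)-f_0\|_{(2)}\,dh$, which tends to $0$ as $\sigma\to0$. Then
$$\|f_1^N(t)-f(t)\|_{(2)}\le C(\vartheta+\omega),\qquad\|f_j^N(t)-f(t)^{\otimes j}\|\le C(j^2\vartheta+j\omega).$$
Under (H$_2$), $\omega$ can be replaced by $\sigma^2$.

For the lower bounds, fix a smooth compactly supported probability density $f_\circ(v)$ with $\int vf_\circ=0$ and $q_\circ:=\int v^1|v|^2f_\circ>0$. Superscripts on $x$, $v$ and $u$ denote coordinates. An even mollification of $\frac13\delta_{2e_1}+\frac23\delta_{-e_1}$ is an example.

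**Theorem 3.** There are $c,t_0>0$ and a Schwartz function $\chi(v)$ such that, for every $N$ and every kernel:

* (a) If $f_0=f_\circ(v)$, then $g=f$ and $\langle f_1^N(t)-f(t),\chi\rangle\ge ct\vartheta$ for $t\le t_0$.
* (b) If $f_0=\big(1+\frac1{2d}\sum_k\cos2\pi x^k\big)f_\circ(v)$, then $\sup_t\|f_1^N(t)-f(t)\|_{(2)}\ge c\sigma^2$.
* (c) $\vartheta+\sigma^2\ge cN^{-2/(d+2)}$.

Now let $\varphi_\varepsilon=\varepsilon^{-d}\Phi(\cdot/\varepsilon)$, $0<\varepsilon\le1$, where $\Phi$ is a bounded even probability density supported in $\{|x|\le1/2\}$. Then $\vartheta\asymp\min(1,(N\varepsilon^d)^{-1})$ and $\sigma\asymp\varepsilon$. Theorems 2 and 3 give the following.

**Corollary.** Let $\varphi=\varphi_{\varepsilon_N}$ with $\varepsilon_N\to0$.

1. If $N\varepsilon_N^d\to\infty$, then $f_j^N(t)\to f(t)^{\otimes j}$ in total variation, for every $j$ and every datum satisfying (H).
2. Otherwise even weak convergence of $f_1^N(t)$ to $f(t)$ fails for the datum $f_\circ$. In particular, the BGK limit is false at the scaling $\varepsilon=N^{-1/d}$.
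3. Under (H$_2$), the choice $\varepsilon_N=N^{-1/(d+2)}$ gives $\sup_t\|f_1^N-f\|_{(2)}=O(N^{-2/(d+2)})$. No sequence of kernels gives a better order for both data of Theorem 3.

Items 1 and 2 also hold for the positive kernels $(\varepsilon+\varphi_\varepsilon)/(1+\varepsilon)$ of [BHP], for which $\vartheta$ has the same order and $\sigma\to0$.

**Density-dependent collision frequency.** Let $\lambda:[0,\infty)\to[0,\infty)$ be locally Lipschitz, for instance $\lambda(\rho)=\rho$. Take $\varphi=\varphi_\varepsilon$ with $\Phi$ Lipschitz, and let $\eta$ be any probability measure on $\{|h|\le\varepsilon\}$. In the modified system, particle $i$ jumps at rate $\lambda(\rho^N(x_i))$ to $y=x_i+h$ with $h\sim\eta$. It draws its velocity from $M_{U^N(y)}$, and keeps its velocity if $U^N(y)=0$. The choice $\eta=\delta_0$ removes the position jumps altogether.

**Theorem 4.** Let $f_0\le Ae^{-|v|^2/A}$. Let $f$ be a mild solution on $[0,t_*]$ of
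$$\partial_tf+v\cdot\nabla_xf=\lambda(\rho_f)(\mathcal M[\Pi f]-f)$$
such that $\Pi f$ is continuous, uniformly Lipschitz in $x$, and $\mathcal C^\circ$-valued. For $N\ge3$ the modified system satisfies
$$\|f_j^N(t)-f(t)^{\otimes j}\|\le Cj\Big(\varepsilon+\frac{\log N}{\sqrt{N\varepsilon^d}}\Big),$$
where $C$ may also depend on $f$, $\lambda$ and $\Phi$.

The existence of $f$ is a hypothesis here; see [Y] for global smooth solutions near equilibrium. We do not claim that the rate in Theorem 4, or the factor $j^2$ in (2), is optimal.

**Method.** The field $U^N$ solves the same Volterra equation as $\Pi_\varphi g$, up to a centered noise. We measure the difference with $\min(|z|,|z|^2)$. This function controls the Taylor remainder of $\mathcal M$ on the whole cone, including vacuum and zero temperature.

Mollified empirical measures and their mild equations are standard tools for moderately interacting diffusions [O, FLO]. Second-order expansions of the weak error appear in [MMW], and they are combined with the BBGKY hierarchy in [AL]. The coupling used for (3) is that of [BHP].

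## 3. Stability estimates

Put $\Psi(z)=\min(|z|,|z|^2)$. The convex function $H(z)=\sqrt{1+|z|^2}-1$ satisfies $H\le\Psi\le3H$. We will use the following inequalities, in which $s\ge0$:
$$\begin{gathered}\Psi(sz)\le\max(s,s^2)\Psi(z),\qquad\Psi(z+w)\le4\Psi(z)+4\Psi(w),\\ \Psi(\mathbb EZ)\le3\,\mathbb E\Psi(Z),\qquad|z|\le\Psi(z)^{1/2}+\Psi(z).\end{gathered}\tag{4}$$

If $m$ is a martingale of integrable variation with $m_0=0$, then
$$\mathbb E\Psi(m_t)\le6\,\mathbb E\sum_{s\le t}\Psi(\Delta m_s).\tag{5}$$
Indeed, $|\nabla H|\le1$ and $|D^2H|\le1$ give $H(z+w)-H(z)-\nabla H(z)\cdot w\le2\Psi(w)$. Apply the chain rule to $H(m_t)$ and note that $\int\nabla H(m_{s-})\cdot dm_s$ has mean zero. In particular, (5) applies to sums of independent centered variables.

Let $K\subset\mathcal C^\circ$ be compact and convex. Choose $\delta\in(0,1)$ so that the closed $\delta$-neighborhood of $K$ lies in $\mathcal C^\circ$. On this neighborhood, the densities of $M_V$ and $\mathcal M[V]$ and their first two $V$-derivatives are bounded by some $\gamma(v)=Ce^{-c|v|^2}$. For $U\in K$ and $V\in\mathcal C$ define
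$$R(U,V)=\mathcal M[V]-\mathcal M[U]-D\mathcal M[U](V-U).$$

**Lemma 5.** For $U\in K$ and $V\in\mathcal C$,
$$\|R(U,V)\|_{(2)}+\rho_V\big(|u_V-u_U|^2+|\sqrt{T_V}-\sqrt{T_U}|^2\big)\le C\Psi(V-U),$$
where the second term is $0$ if $V=0$.

*Proof.* For $|V-U|\le\delta$ use Taylor's formula. Otherwise $1+|V|\le C\Psi(V-U)$. The left side is at most $C(1+|V|)$, because $\|\mathcal M[V]\|_{(2)}=\rho_V+e_V$ and $\rho_V(|u_V|^2+dT_V)=e_V$. ∎

Let $S_t$ be the push-forward by $(x,v)\mapsto(x+tv,v)$, and put
$$\mathcal G_t[V]=\int_0^te^{-(t-s)}S_{t-s}\mathcal M[V_s]\,ds.$$
The mild form of the regularized equation is
$$g_t=e^{-t}S_tf_0+\mathcal G_t[\Pi_\varphi g],\tag{6}$$
and $\varphi=\delta_0$ gives the BGK equation. Note that $S_t$ preserves $\|\cdot\|_{(2)}$ and that $\|\Pi_\varphi\nu\|_{L^1}\le\|\nu\|_{(2)}$. The next lemma is essentially contained in [PP, BHP].

**Lemma 6.** Assume (H), and let $\varphi$ be a kernel or $\delta_0$. Then (6) has a unique nonnegative solution with $\langle v\rangle^qg$ bounded. The fields $\Pi g$ and $\Pi_\varphi g$ take values in a compact convex set $K\subset\mathcal C^\circ$ that does not depend on $\varphi$. The Lipschitz constant $\Lambda$ of $\Pi_\varphi g$ in $x$ satisfies $\Lambda\le C\|\nabla\varphi\|_{L^1}$, and $\Lambda\le C$ under (H$_1$).

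*Proof.* We use the inequality of Perthame and Pulvirenti [PP, §2]: for $F(v)\ge0$ and $q>d+2$,
$$\sup_v\langle v\rangle^q\mathcal M\big[{\textstyle\int}\psi F\big]\le C_q\sup_v\langle v\rangle^qF.$$
It shows that the right side of (6) preserves the class
$$e^{-t}a(v)\le g_t\le Ae^{C_qt}\langle v\rangle^{-q},$$
since convolution in $x$ preserves these bounds. Let $K$ be the set of vectors $\int\psi F$ with $e^{-t_*}a\le F\le Ae^{C_qt_*}\langle v\rangle^{-q}$. These $F$ form a convex, weakly compact subset of $L^1(\langle v\rangle^2dv)$, and each has positive mass and temperature. Hence $K$ is as claimed.

On $K$ we have $|\mathcal M[U]-\mathcal M[U']|\le\gamma|U-U'|$. Picard iteration in $\|\cdot\|_{(2)}$ therefore gives existence and uniqueness.

The first bound on $\Lambda$ holds because $\Pi g$ is bounded. Under (H$_1$), equation (6) shows that $L_t=\sup_x|\Pi_\varphi g_t(x+h)-\Pi_\varphi g_t(x)|$ satisfies $L_t\le C|h|+C\int_0^tL_s\,ds$. Gronwall's lemma gives the second bound. ∎

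**Lemma 7.** Let $U_t(x)$ be a deterministic $K$-valued field. Let $V_t(x)$ be a random $\mathcal C$-valued field with $\sup_t\mathbb E\|V_t\|_{L^1}<\infty$. Let $\varphi$ be a kernel, or let $\varphi=\delta_0$ and $V$ be $K$-valued. Suppose that $W=V-U$ satisfies
$$W_t=\xi_t+\Pi_\varphi(\mathcal G_t[V]-\mathcal G_t[U]).$$
Put $\alpha=\sup_t\mathbb E\int\Psi(\xi_t)\,dx$ and $\beta=\sup_t\|\mathbb E\xi_t\|_{L^1}$. Then
$$\mathbb E\int\Psi(W_t)\le C\alpha,\qquad\mathbb E\int\Psi(W_t-\xi_t)\le Ct\alpha,\tag{7}$$
$$\|\mathbb EW_t\|_{L^1}+\|\mathbb E\mathcal G_t[V]-\mathcal G_t[U]\|_{(2)}\le C(\alpha+\beta).\tag{8}$$

*Proof.* Write $\mathcal M[V]-\mathcal M[U]=D\mathcal M[U]W+R(U,V)$. The contribution of the linear term to $(W_t-\xi_t)(x)$ is at most
$$\int_0^t\!\!\iint\langle v\rangle^2\gamma(v)\,|W_s(x-h-(t-s)v)|\,\varphi(dh)\,dv\,ds.$$
This is $Ct$ times an average of translates of $|W_s|$, $s\le t$. By (4), the integral in $x$ of $\Psi$ of this quantity is at most $C\int_0^t\int\Psi(W_s)$. By Lemma 5, the contribution of $R$ has $L^1$ norm at most $C\int_0^t\int\Psi(W_s)$. Since $\Psi(z)\le|z|$,
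$$\int\Psi(W_t-\xi_t)\le C\int_0^t\!\!\int\Psi(W_s).$$
Taking expectations and using (4) and Gronwall's lemma gives (7).

Because $U$ is deterministic, the same decomposition gives
$$\|\mathbb E\mathcal G_t[V]-\mathcal G_t[U]\|_{(2)}\le C\alpha+C\int_0^t\|\mathbb EW_s\|_{L^1}ds.$$
Moreover, $\|\mathbb EW_t\|_{L^1}$ is at most $\beta$ plus the left side. Gronwall's lemma gives (8). ∎

## 4. Proof of Theorem 1

Let $U=\Pi_\varphi g$ and $W=U^N-U$. The mean gain term of the particle system is exactly
$$\frac1N\sum_i\varphi(y-x_i)\,dy\,M_{U^N(y)}(dv)=\mathcal M[U^N].\tag{9}$$

### Step 1: moments

Let $Y_t=\|\mu_t\|_{(4)}$. A Gaussian computation and the Cauchy–Schwarz inequality give, at each point $y$,
$$\int\langle v\rangle^4\mathcal M[U^N(y)](dv)\le C\,\frac{\big(\frac1N\sum_k\varphi(y-x_k)\langle v_k\rangle^2\big)^2}{\rho^N(y)}\le\frac CN\sum_k\varphi(y-x_k)\langle v_k\rangle^4.$$
Here and below $0/0=0$. Thus $\|\mathcal M[U_t^N]\|_{(4)}\le CY_t$, and by (9) the drift of $Y$ is at most $CY$. Stopping when $Y$ exceeds a large level and applying the lemmas of Gronwall and Fatou, we obtain
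$$\mathbb E\|\mu_t\|_{(4)}+\mathbb E\|\mathcal M[U_t^N]\|_{(4)}\le C.\tag{10}$$

### Step 2: the noise

Fix $t$ and a Borel function $\chi$. Put $\chi_s(y,v)=e^{-(t-s)}\chi(y+(t-s)v,v)$. Between jumps, $\frac d{ds}\langle\mu_s,\chi_s\rangle=\langle\mu_s,\chi_s\rangle$. This needs no regularity of $\chi$, since $x_i(s)+(t-s)v_i(s)$ is constant there. By (9), the compensator of the jumps is $\langle\mathcal M[U^N_s]-\mu_s,\chi_s\rangle\,ds$. Hence
$$\langle\mu_t,\chi\rangle=\langle e^{-t}S_t\mu_0+\mathcal G_t[U^N],\chi\rangle+m_t^\chi,\tag{11}$$
where $(m^\chi_r)_{r\le t}$ is the compensated sum of the jumps $N^{-1}[\chi_s(z_i(s))-\chi_s(z_i(s-))]$. Taking expectations for bounded $\chi$ gives
$$f_1^N(t)=e^{-t}S_tf_0+\mathbb E\mathcal G_t[U^N].\tag{12}$$

Now take $\chi(y,v)=\varphi(x-y)\psi(v)$. By (10) and Fubini's theorem, $m^\chi$ is a martingale of integrable variation for almost every $x$. Call its terminal value $n_t(x)$. By (6) and (11), the hypothesis of Lemma 7 holds with $V=U^N$ and the centered forcing
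$$\xi_t=e^{-t}\Pi_\varphi S_t(\mu_0-f_0)+n_t.$$

For every $(y,v)$, (4) gives
$$\int\Psi\big(N^{-1}\varphi(x-y)\psi(v)\big)dx\le\langle v\rangle^4\int\Psi(\varphi/N)=\langle v\rangle^4\,\frac\vartheta N.\tag{13}$$
Apply (5) for almost every $x$ and integrate. Using (13) and (10),
$$\mathbb E\int\Psi(n_t)\le C\vartheta\int_0^t\mathbb E\big(\|\mathcal M[U_s^N]\|_{(4)}+\|\mu_s\|_{(4)}\big)ds\le Ct\vartheta.\tag{14}$$
The field $\Pi_\varphi S_t(\mu_0-f_0)$ is a sum of $N$ independent centered terms. So (5), (4) and (13) give
$$\mathbb E\int\Psi\big(\Pi_\varphi S_t(\mu_0-f_0)\big)\le C\vartheta.\tag{15}$$

Thus $\alpha\le C\vartheta$ and $\beta=0$. Lemma 7 and (12) yield
$$\mathbb E\int\Psi(W_t)+\|\mathbb EW_t\|_{L^1}+\|f_1^N(t)-g(t)\|_{(2)}\le C\vartheta.\tag{16}$$
This proves the first bound in (2).

### Step 3: higher marginals

Put
$$\Delta_j=\sup_t\|f^N_j(t)-g(t)^{\otimes j}\|,\qquad Q=\max_{1\le j\le N}\frac{\Delta_j}{j^2\vartheta}<\infty.$$
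We will show that $Q\le C(1+\sqrt Q)$.

Let $j\ge2$, $l=j-1$ and $B=\{2,\dots,j\}$. The argument for (12), applied to $j$ particles, gives
$$f_j^N(t)=e^{-jt}(S_tf_0)^{\otimes j}+\sum_{i=1}^j\int_0^te^{-j(t-s)}S_{t-s}^{\otimes j}J_i(s)\,ds.$$
Here the $J_i$ are obtained by permuting variables in $J_1$, and
$$\langle J_1,\chi\rangle=\mathbb E\iint\chi(y,v,z_B)\,\varphi(y-x_1)M_{U^N(y)}(dv)\,dy.$$
By (6), $g^{\otimes j}$ satisfies the same identity with $J_1$ replaced by $\mathcal M[U]\otimes g^{\otimes l}$. Since $\mathcal M[U_s]$ has mass one and $j\int_0^te^{-j(t-s)}ds\le1$,
$$\Delta_j\le\Delta_{j-1}+\sup_s\|J_1(s)-\mathcal M[U_s]\otimes f_l^N(s)\|.\tag{17}$$

Fix $s$ and $|\chi|\le1$. By exchangeability, $x_1$ can be replaced in $\langle J_1,\chi\rangle$ by any $x_k$ with $k\notin B$. Averaging over all $k\le N$ and using (9),
$$\big|\langle J_1,\chi\rangle-\mathbb E\langle\mathcal M[U^N],\chi(\cdot,z_B)\rangle\big|\le2l/N\le Cj\vartheta.$$
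Lemma 5 and (16) now give
$$\langle J_1-\mathcal M[U]\otimes f_l^N,\chi\rangle=\mathbb E\int W(y)\cdot F(y,z_B)\,dy+O(j\vartheta),\tag{18}$$
where $F(y,z_B)=\int\chi(y,v,z_B)D\mathcal M[U(y)](v)\,dv$ satisfies $|F|\le C$.

Choose $n=\lfloor N/l\rfloor$ disjoint sets of $l$ labels. Since $W$ is a symmetric function of the particles, we may replace $F(y,z_B)$ in (18) by its average $\bar F(y)$ over these sets. If $n\ge2$, the covariance of two distinct terms of this average is at most
$$C\|f^N_{2l}-(f^N_l)^{\otimes2}\|\le C(\Delta_{2l}+2\Delta_l)\le CQj^2\vartheta.$$
Also $1/n\le2l/N\le Cj\vartheta$. So in all cases
$$\mathbb E|\bar F(y)-\mathbb E\bar F(y)|^2\le C(1+Q)j^2\vartheta.$$
Using $|W|\le\Psi(W)^{1/2}+\Psi(W)$, the Cauchy–Schwarz inequality and (16),
$$\Big|\mathbb E\int W\cdot\bar F\Big|\le C\|\mathbb EW\|_{L^1}+\mathbb E\int|W|\,|\bar F-\mathbb E\bar F|\le C\vartheta+C\sqrt\vartheta\,\sqrt{(1+Q)j^2\vartheta}.$$

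By (17) and (18), $\Delta_j\le\Delta_{j-1}+C(1+\sqrt Q)j\vartheta$. Summing from $\Delta_1\le C\vartheta$ gives $Q\le C(1+\sqrt Q)$. Hence $Q\le C$, which is the second bound in (2).

### Step 4: the Wasserstein bound

Let $\bar z_i=(\bar x_i,\bar v_i)$ have the same initial state, jump times and displacements as $z_i$. At a jump with displacement $h$, use one standard Gaussian vector $G$ to set
$$v_i=(u_{U^N}+\sqrt{T_{U^N}}\,G)(x_i+h),\qquad\bar v_i=(u_U+\sqrt{T_U}\,G)(\bar x_i+h).$$
The $\bar z_i$ are independent. Their common law is $g$, because $g$ solves their linear forward equation.

Let $I=\mathbb E(|x_1-\bar x_1|^2+|v_1-\bar v_1|^2)$. Free motion contributes at most $I$ to $dI/dt$, and jumps preserve $x_1-\bar x_1$. By exchangeability, the velocity jumps contribute at most
$$C\Lambda^2I+2\,\mathbb E\int\rho^N\big(|u_{U^N}-u_U|^2+d\,|\sqrt{T_{U^N}}-\sqrt{T_U}|^2\big)dy.$$
The last term is at most $C\vartheta$ by Lemma 5 and (16). Hence $I\le C\vartheta e^{C\Lambda^2}$. Since $\mathcal W_2(f_j^N,g^{\otimes j})^2\le jI$, the bounds on $\Lambda$ in Lemma 6 complete the proof. ∎

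## 5. Proof of Theorem 2

Let $h$ be a random variable with density $\varphi$. The translate $f(t,x-h,v)$ also solves the BGK equation. So Lemma 7 applies with $\delta_0$ as the kernel and with
$$U=\Pi f,\qquad V=U(\cdot-h),\qquad\xi_t=e^{-t}\Pi S_t\big(f_0(\cdot-h,\cdot)-f_0\big).$$
We always have $\alpha,\beta\le\omega$. Under (H$_2$), $|\xi_t|\le C|h|$, so $\alpha\le C\sigma^2$. Evenness of $\varphi$ then also gives $|\mathbb Ef_0(x-h,v)-f_0(x,v)|\le C\sigma^2b(v)$, so $\beta\le C\sigma^2$.

Since $\mathbb EV=\Pi_\varphi f$, (8) gives $\|\Pi_\varphi f_t-\Pi f_t\|_{L^1}\le C(\alpha+\beta)$. Subtracting the mild equations for $g$ and $f$,
$$\|g_t-f_t\|_{(2)}\le C\int_0^t\|\Pi_\varphi g_s-\Pi f_s\|_{L^1}ds\le C(\alpha+\beta)+C\int_0^t\|g_s-f_s\|_{(2)}ds.$$
Conclude with Gronwall's lemma, Theorem 1 and $\|g^{\otimes j}-f^{\otimes j}\|\le j\|g-f\|$. ∎

## 6. Proof of Theorem 3

### Part (a)

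Let $U=\int\psi f_\circ$, a constant vector with zero mean velocity. Then $f=g=e^{-t}f_\circ+(1-e^{-t})\mathcal M[U]$. Testing (12) against $\psi$ shows that $\mathbb E\int U^N_s\,dy=U$ for all $s$. So for bounded $\chi(v)$, (12) gives
$$\langle f_1^N(t)-f(t),\chi\rangle=\int_0^te^{-(t-s)}\,\mathbb E\int r(U_s^N)\,dy\,ds,\qquad r(V):=\langle R(U,V),\chi\rangle.\tag{19}$$

**The bias at time zero.** First consider the heat flux $\chi_\infty=v^1|v|^2$. We have
$$\langle M_V,\chi_\infty\rangle=u^1\big(|u|^2+(d+2)T\big)=u^1\Big(\frac{d+2}d\,\frac e\rho-\frac2d|u|^2\Big).$$
Fix $y$, and put $\varphi_k=\varphi(y-x_k(0))$ and $p_k=\varphi_k/\sum_i\varphi_i$. For $V=U_0^N(y)$ we have $u=\sum p_kv_k$ and $e/\rho=\sum p_k|v_k|^2$. The $v_k$ are independent, centered, and independent of the positions. The conditional expectation of $\langle M_V,\chi_\infty\rangle$ given the positions is therefore
$$q_\circ\Big(\frac{d+2}d\sum_kp_k^2-\frac2d\sum_kp_k^3\Big)\ge q_\circ\sum_kp_k^2.$$
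Note that $\mathbb EU_0^N(y)=U$, $\langle\mathcal M[U],\chi_\infty\rangle=0$ and $\mathbb E\varphi_k=1$. Multiplying by $\rho_0^N(y)$ and applying Jensen's inequality conditionally on $\varphi_1$, we get
$$\mathbb E\langle R(U,U_0^N(y)),\chi_\infty\rangle\ge q_\circ\,\mathbb E\frac{\varphi_1^2}{\sum_k\varphi_k}\ge q_\circ\int\frac{\varphi^2}{\varphi+N}\ge\frac{q_\circ}2\vartheta.$$

Now set $\chi=\chi_\infty e^{-|v|^2/(2L)}$ with $L\ge1$, so that $|\chi-\chi_\infty|\le|v|^5/L$. The initial velocities are bounded, hence $\|\mathcal M[U_0^N(y)]\|_{(5)}\le C\rho_0^N(y)$. The proof of Lemma 5 then gives
$$\|R(U,U_0^N(y))\|_{(5)}\le C\Psi(U_0^N(y)-U).$$
By (15), we can fix $L$, independently of $N$ and $\varphi$, so that
$$\mathbb E\int r(U_0^N)\,dy\ge\Big(\frac{q_\circ}2-\frac CL\Big)\vartheta\ge\frac{q_\circ}4\vartheta.\tag{20}$$

**A Lipschitz bound on $r$.** The function $\chi$ is a linear combination of derivatives of $M_{0,L}$. So $P(u,T):=\langle M_{u,T},\chi\rangle$ is the same combination of derivatives of $M_{0,L+T}$, evaluated at $u$. With $\kappa=1+|u|+\sqrt T$, it follows that
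$$|P|+\kappa|\nabla_uP|+\kappa^2|\partial_TP|\le C.$$
Direct differentiation gives $\rho|\nabla_Vu|\le C\kappa$ and $\rho|\nabla_VT|\le C\kappa^2$. Thus $\rho P$, and hence $r$, has bounded gradient on $\mathcal C^\circ$.

The function $r$ is also continuous on $\mathcal C$ and smooth near $U$, with $\nabla r(U)=0$. Therefore $|\nabla r(V)|\le C\min(1,|V-U|)$. For $V,V'\in\mathcal C$ this gives
$$\begin{aligned}|r(V')-r(V)|&\le C\min(1,|V-U|+|V'-V|)\,|V'-V|\\&\le C\sqrt{\Psi(V-U)\Psi(V'-V)}+C\Psi(V'-V).\end{aligned}\tag{21}$$

**The bias at positive times.** Let $V_s=\Pi_\varphi S_s\mu_0$. Since $S_sf_0=f_0$, this field has the same law as $U_0^N$. In the notation of Section 4,
$$U_s^N-V_s=(e^{-s}-1)(V_s-U)+n_s+(W_s-\xi_s).$$
By (4), (15), (14) and (7),
$$\mathbb E\int\Psi(V_s-U)\le C\vartheta,\qquad\mathbb E\int\Psi(U^N_s-V_s)\le Cs\vartheta.$$
Together with (20), (21) and the Cauchy–Schwarz inequality, these bounds give
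$$\mathbb E\int r(U_s^N)\,dy\ge\Big(\frac{q_\circ}4-C\sqrt s\Big)\vartheta.$$
Inserting this in (19) proves (a) for a sufficiently small $t_0$.

### Part (b)

Let $c_k=\cos2\pi x^k$ and $b_k=\int(1-c_k)\varphi\in[0,2]$. Since $\varphi$ is even,
$$\frac d{dt}\langle f_1^N,c_k\rangle=\langle f_1^N,v\cdot\nabla c_k-b_kc_k\rangle,\qquad\frac d{dt}\langle f,c_k\rangle=\langle f,v\cdot\nabla c_k\rangle.$$
Subtracting and integrating in time,
$$b_k\int_0^t\langle f(s),c_k\rangle\,ds\le C\sup_s\|f_1^N(s)-f(s)\|_{(2)}.$$
Also $\langle f(s),c_k\rangle\ge\frac1{4d}-Cs$. Taking $t$ small and fixed gives $b_k\le C\sup_s\|f_1^N-f\|_{(2)}$. Finally $\sum_kb_k\ge8\sigma^2$, because $1-\cos2\pi s\ge8s^2$ for $|s|\le\frac12$.

### Part (c)

By Markov's inequality, the ball $B=\{|x|\le\sqrt2\sigma\}$ carries at least half the mass of $\varphi$. Hence
$$\frac14\le\Big(\int_B\varphi\Big)^2\le\int_B\frac{\varphi^2}{N+\varphi}\int_B(N+\varphi)\le\vartheta\,(CN\sigma^d+1).$$
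If $\sigma\le N^{-1/(d+2)}$, this gives $\vartheta\ge cN^{-2/(d+2)}$. Otherwise $\sigma^2\ge N^{-2/(d+2)}$. ∎

## 7. Proof of Theorem 4

The collision term may now grow superlinearly, so we control the fields uniformly in $x$. Put $\ell=\log N$ and $\zeta=\ell/\sqrt{N\varepsilon^d}$. We may assume that $\zeta+\varepsilon$ is smaller than a fixed constant, since otherwise the claim is trivial. In particular, $N^{-1/2}\le\zeta\le1$ and $\varepsilon^{-d}\le N$.

Let $U=\Pi f$, let $K$ be the convex hull of its range, and take $\delta,\gamma$ as in Section 3. Define
$$D_t=\sup_x|U_t^N-U_t|,\qquad\tau=t_*\wedge\inf\{t:D_t>\delta\}.$$
Write $\lambda_s=\lambda(\rho_f(s,\cdot))$ and $\lambda_s^N=\lambda(\rho_s^N)$. The two gain terms are
$$G_s=\lambda_s\mathcal M[U_s],\qquad G_s^N=\frac1N\sum_i\lambda_s^N(x_i)\,\eta(dy-x_i)\,M_{U_s^N(y)}(dv).$$

For $p=(t,x)$ and all $s\in[0,t_*]$ set
$$k_s^p(y,v)=\varphi(x-y-(t-s)v),\qquad E_s^p(y,v)=\exp\Big(-\int_s^t\lambda_r(y+(r-s)v)\,dr\Big),$$
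and $\chi_s^p=k_s^pE_s^p\psi$. Along a free flight, $k_s^p$ is constant and $\frac d{ds}\chi_s^p=\lambda_s\chi_s^p$. As in (11), for $t\le\tau$,
$$U_t^N(x)-\varphi*U_t(x)=m_t^p+\int_0^t\langle G_s^N-G_s,\chi_s^p\rangle\,ds-\int_0^t\langle(\lambda_s^N-\lambda_s)\mu_s,\chi_s^p\rangle\,ds.\tag{22}$$
Here $m_r^p$ is $\langle\mu_0-f_0,\chi_0^p\rangle$ plus the compensated sum of the jumps of $\langle\mu_s,\chi_s^p\rangle$ up to time $r$.

### Step 1: the gain term

Let $s<\tau$, fix $v$, and put $x'=x-(t-s)v$. The $v$-marginal of $k_s^pE_s^pG_s^N$ has density
$$\int\eta(dh)\,\frac1N\sum_i\varphi(x'-h-x_i)\,\Big[\lambda_s^N(x_i)\,M_{U_s^N(x_i+h)}(v)\,E_s^p(x_i+h,v)\Big].$$
Only particles with $|x_i-x'|\le2\varepsilon$ contribute. For these, the bracket equals
$$\lambda_s(x')M_{U_s(x')}(v)E_s^p(x',v)+O\big((D_s+\varepsilon)\gamma(v)\big),$$
because $U_s$ and $E_s^p(\cdot,v)$ are uniformly Lipschitz. The weights sum to $\rho_s^N(x'-h)=\rho_f(s,x')+O(D_s+\varepsilon)$.

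The density is thus $(G_sE_s^p)(x',v)+O((D_s+\varepsilon)\gamma(v))$. The same holds with $G_s$ in place of $G_s^N$. Consequently,
$$|\langle G_s^N-G_s,\chi_s^p\rangle|\le C(D_s+\varepsilon).\tag{23}$$
Since $E_s^p\ge c$, we also see that the $v$-marginal of $k_s^pG_s^N$ has density at most $C\gamma$.

### Step 2: concentration

We claim that, with probability at least $1-C/N$,
$$\langle\mu_r,k_r^p\langle v\rangle^2\rangle\le C\quad\text{and}\quad|m_r^p|\le C\zeta\qquad\text{for all }p\text{ and all }r\le\tau.\tag{24}$$

Up to time $\tau$, new velocities appear with intensity at most $CN\gamma(v)\,dv$. Fix a large constant $C_0$. Outside an event of probability $C/N$, there are at most $N^2$ jumps in $[0,\tau]$, and all velocities occurring in $[0,\tau]$ satisfy $|v|^2\le C_0\ell$. Call this good event $\Omega_0$.

Replace $k_s^p$ by $k_s^p\mathbf 1_{|v|^2\le C_0\ell}$ in all definitions. On $\Omega_0$ this leaves the first quantity in (24) unchanged. It changes $m_r^p$ by at most $C/N$, by Step 1 and the Gaussian bound on $f_0$. So it suffices to prove (24) after this truncation.

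We use Bernstein's inequality for martingales [vdG, Lemma 2.1]. If a real, locally square-integrable martingale $m$ starts at $0$, has jumps bounded by $J$, and has predictable variation $\langle m\rangle$, then
$$\mathbb P\big(\exists r:\ |m_r|\ge z,\ \langle m\rangle_r\le\Sigma\big)\le2\exp\Big(-\frac{z^2}{2(\Sigma+Jz)}\Big).\tag{25}$$
We regard the $N$ independent initial contributions as $N$ jumps made before time $0$. Define
$$B_r^p=\langle\mu_0,k_0^p\langle v\rangle^2\rangle+\frac1N\sum_{s\le r}k_s^p(y_s,w_s)\langle w_s\rangle^2,$$
where the sum runs over jumps and $(y_s,w_s)$ is the new state of the jumping particle. Since $k^p$ is constant along free flights, $\langle\mu_r,k_r^p\langle v\rangle^2\rangle\le B_r^p$.

Each contribution to $B^p$ is at most $C\ell/(N\varepsilon^d)=C\zeta^2/\ell$. The initial mean plus the compensator of $B^p$ up to $\tau$ is at most $C$, by Step 1. So the martingale part of $B^p$, stopped at $\tau$, has jumps and predictable variation at most $C\zeta^2/\ell$. Each component of $m^p$ also has jumps at most $C\zeta^2/\ell$. Its predictable variation at $\tau$ is at most
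$$\frac{C\zeta^2}\ell\Big(1+\int_0^\tau\langle G_s^N+\lambda_s^N\mu_s,\,k_s^p\langle v\rangle^2\rangle\,ds\Big)\le\frac{C\zeta^2}\ell(1+B_\tau^p).$$

Apply (25) with $z$ a large multiple of $\zeta$, first to the martingale part of $B^p$ and then to $m^p$. For each fixed $p$ this gives $B_\tau^p\le C$ and $\sup_{r\le\tau}|m_r^p|\le C\zeta$, except with probability $CN^{-5(d+1)-1}$.

The truncated test functions are Lipschitz in $p$ with constant $C\varepsilon^{-d-1}\ell^{3/2}\le CN^3$. On $\Omega_0$, therefore, $B_\tau^p$ and $m_r^p$ for $r\le\tau$ are $CN^4$-Lipschitz in $p$. A union bound over a grid of mesh $N^{-5}$ proves (24).

### Step 3: removing the stopping time

We have $|\varphi*U_t-U_t|\le C\varepsilon$, and $|\lambda_s^N-\lambda_s|\le CD_s$ for $s<\tau$. On the event (24), formulas (22) and (23) give
$$D_t\le C(\zeta+\varepsilon)+C\int_0^tD_s\,ds,\qquad t\le\tau.$$
Hence $D_t\le C_1(\zeta+\varepsilon)<\delta$ on $[0,\tau]$. Right-continuity of $D$ forces $\tau=t_*$. Thus
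$$\mathbb P\Big(\sup_{t\le t_*}D_t>C_1(\zeta+\varepsilon)\Big)\le C/N.\tag{26}$$

### Step 4: marginals

Consider $j$ independent particles that jump at rate $\lambda_s(x)$, with displacement law $\eta$ and velocity law $M_{U_s(y)}$ at the new position $y$. Start them at $z_1(0),\dots,z_j(0)$. Couple their jump kernels maximally with those of $z_1,\dots,z_j$ for as long as the pairs agree.

While $D_s\le C_1(\zeta+\varepsilon)$, the two kernels of each agreeing pair differ by at most $C(\zeta+\varepsilon)$ in total variation. By (26), some pair separates before $t_*$ with probability at most $Cj(\zeta+\varepsilon)+C/N$.

Let $\tilde f$ be the law of one auxiliary particle. The function $f$ solves the linear forward equation for $\tilde f$ up to the source
$$\big(\lambda_s\rho_f-\eta*(\lambda_s\rho_f)\big)(y)\,M_{U_s(y)}(v),$$
whose $L^1$ norm is at most $C\varepsilon$. Markov evolutions contract total variation, so $\|\tilde f(t)-f(t)\|\le C\varepsilon$. Since $1/N\le\zeta$, we conclude that $\|f_j^N(t)-f(t)^{\otimes j}\|\le Cj(\zeta+\varepsilon)$. ∎
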